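\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{{\bf e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Reverse Ostwald Ripening for a Model of Active Particles]{Reverse Ostwald Ripening for a Model of Active Particles at Large P\'eclet Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

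\begin{abstract}
We consider the mean-field equation for active Brownian particles whose speed decreases linearly with the angle-averaged density, and follow a radially symmetric gas bubble in a dense liquid at large P\'eclet number. We prove that the bubble keeps a sharp interface, and we compute the Kelvin law that decides whether it grows or shrinks. This law is explicit, and for large radii its monotonicity is opposite to that of a passive fluid. Ostwald ripening is therefore reversed: for a range of liquid densities, phase separation persists for all time and the bubble is driven to a finite radius, from below as well as from above. No moment closure or gradient expansion is made. The proof combines estimates on particle trajectories, comparison principles for cumulative masses, and the conservation of angular momentum by the drift, which yields a triangular system of interface conditions.
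\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behaviour of phase-separated solutions $f(t,x,\theta)$ of the nonlocal equation
\begin{equation}\label{eq:main}
\partial_t f+P\dv\big((1-\rho)f\,\e(\theta)\big)=\Delta f+\partial_\theta^2f,\qquad \rho(t,x):=\int_0^{2\pi}f(t,x,\theta)\d\theta .
\end{equation}
Here $\e(\theta)=(\cos\theta,\sin\theta)$, the operators $\dv$ and $\Delta$ act on $x$, and $P$ is the P\'eclet number. We work in a large disc $B_L\subset\mathbb R^2$ which is in contact with a reservoir of dense isotropic liquid:
\begin{equation}\label{eq:bc}
f=\frac{1-e^{-hP}}{2\pi}\qquad\text{for }|x|=L,
\end{equation}
with $h>0$. We place a bubble of gas at the centre of the disc and ask what becomes of it.

\noindent\textbf{Background.} Self-propelled particles which slow down in crowded regions separate into a gas and a liquid without any attraction \cite{CT}. Equation \eqref{eq:main} is a standard mean-field description of this effect \cite{SMBL,BBES}, and its analogue with finitely many orientations is the hydrodynamic limit of a lattice gas \cite{KH}. A central question is whether active phase separation differs from the passive kind at large scales. In a passive fluid, a bubble in equilibrium with the surrounding liquid is unstable: larger bubbles grow and smaller ones dissolve. This is Ostwald ripening \cite{LS}. Simulations of active particles show instead a liquid populated by bubbles of finite size \cite{Sten,Shi,Capo}. Tjhung, Nardini and Cates \cite{TNC} proposed that activity reverses the Ostwald process, and exhibited the reversal in a phenomenological field theory, Active Model B+. The origin of the bubbles in particle systems is still debated \cite{LO}.

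\noindent\textbf{Literature review.} Well-posedness of \eqref{eq:main} on the torus is due to Bruna, Burger, Esposito and Schulz \cite{BBES2}. Alasio, Guerand and Schulz \cite{AGS} proved smoothness, and convergence to a constant at small P\'eclet number. For the companion model in which $\Delta f$ is replaced by $\dv((1-\rho)\nabla f+f\nabla\rho)$, weak solutions were constructed in \cite{BS}. Alasio and Schulz \cite{AS}, whose work is our starting point, obtained smoothness and uniqueness for that model from a lower bound on $1-\rho$, by exploiting the drift-diffusion equation which links $1-\rho$ to the polarisation. Schulz \cite{S} removed their assumptions on the data for the smoothness statement, and notes that the long-time behaviour is largely open. These works do not describe the segregated states computed in \cite{BBES}.

In the physics literature, the mean-field theory was reduced near onset to an effective Cahn--Hilliard equation \cite{SBML}, which ripens in the ordinary way. Field theories which allow for reverse ripening have since been derived from particle models by formal expansions \cite{BDCN,PS,BM}, and bubbly phases have been simulated in lattice gases \cite{YJ,BM}. We know of no proof of reverse ripening for a kinetic equation of active particles.

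\noindent\textbf{Novelty.} We prove that \eqref{eq:main} reverses the Ostwald process. For large $P$, a radially symmetric bubble of radius $r$ grows if $H(r)>h$ and shrinks if $H(r)<h$, where $H$ is an explicit function. Thus $e^{-PH(r)}$ is, to exponential order, the vacancy density of the liquid in equilibrium with the bubble. In a passive fluid the corresponding quantity decreases with $r$. Here
\[
H(r)=\frac2\pi+\frac1{\pi r}+o\Big(\frac1r\Big)\qquad\text{as }r\to\infty,
\]
so it eventually increases, and every sufficiently large radius is attracting for a suitable reservoir. The result holds for the full equation, at finite $P$ and for all time. In particular, noise, hexatic order and a finite interaction range are not needed for the reversal.

\noindent\textbf{Approach.} As in \cite{AS}, we regard the vacancy density $1-\rho$ as the solution of a linear equation whose drift is the polarisation. Particles at the interface point into the liquid, and their polarisation forms a barrier of height $PH(r)$ for the vacancies. To compute it we use that the angular momentum $x\wedge\e(\theta)$ is not changed by the drift, whatever $\rho$ may be. Testing with its powers gives closed conditions at the interface, with no analysis of the boundary layer or of the gas. Curvature then has two effects. It aligns the particles with the normal, which raises the barrier by a factor $1+1/r$, and it shortens the range of the polarisation, which lowers it by a factor $1-1/(2r)$. The first effect wins.

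Most of the work goes into showing that the interface stays sharp, since the radius moves on a time scale exponential in $P$ and no Lyapunov functional is known. We do this by a bootstrap, in which the trajectories of individual particles are estimated in the field $\rho$.

\noindent\textbf{Structure of the paper.} Notation and standard facts are collected in \S\ref{sec:setup}, and the theorems are stated in \S\ref{sec:results}. The function $H$ is studied in \S\ref{sec:H}. In \S\ref{sec:traj} we estimate trajectories under the assumption that the interface is sharp, and in \S\ref{sec:sharp} we close the bootstrap. The motion of the radius is determined in \S\ref{sec:ripening}. Two routine proofs are left to Appendix \ref{app}.

\section{Set-up}\label{sec:setup}

\subsection{Notations}
Let $s=|x|$, let $\alpha$ be the angle from $x$ to $\e(\theta)$, and put
\[
\xi:=x\cdot\e(\theta)=s\cos\alpha,\qquad \ell:=x\wedge\e(\theta)=s\sin\alpha .
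\]
Note that $\e\cdot\nabla\xi=1$ and $\e\cdot\nabla\ell=0$. We call $f$ \emph{radial} if it depends only on $(t,s,\alpha)$, and then write
\[
\av{\varphi}:=\int_0^{2\pi}f\varphi(\alpha)\d\alpha,\qquad u:=1-\rho,\qquad p:=\av{\cos\alpha}.
\]
The cumulative vacancy mass and the \emph{radius} of the bubble are
\[
M(t,s):=\int_0^su(t,\sigma)\,\sigma\d\sigma,\qquad m(t):=M(t,L),\qquad r(t):=\sqrt{2m(t)} .
\]
Integrating \eqref{eq:main} in $\theta$ gives
\begin{equation}\label{eq:M}
\partial_tu=\frac1s\partial_s\big(s(\partial_su+Ppu)\big),\qquad \partial_tM=\partial_s^2M-\frac1s\partial_sM+Pp\,\partial_sM .
\end{equation}

We fix $h>0$, $0<r_-<r_+$ and $C_0\ge1$. Constants $c,C>0$ may depend on these numbers, but not on $P$, $L$, time, or the initial datum. We always assume $P\ge L\ge L_0$ with $L_0$ large, and $o(1)$ denotes a quantity tending to zero as $L\to\infty$, uniformly in everything else. We set $\lambda:=\log P$ and write $a\prec b$ if $a\le C\lambda^Cb$. A quantity is \emph{negligible} if it is $O(P^{-N})$ for every $N$. Four scales are used throughout:
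\begin{equation}\label{eq:scales}
\eta:=P^{-0.65},\qquad s_c:=P^{-0.55},\qquad \beta:=P^{-0.26},\qquad \delta:=P^{-0.1}=Ps_c^2 .
\end{equation}
We call $B_{s_c}$ the \emph{core}.

\subsection{Notion of solution}
All solutions are classical. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}[Well-posedness and derivative bounds]\label{lem:wp}
Let $f_0\ge0$ be smooth and radial, with $\rho_0\le1$, and suppose that
\begin{equation}\label{eq:smoothdata}
f_0=\frac{1-e^{-hP}}{2\pi}\ \text{ for }s\ge L-1,\qquad \int_0^{2\pi}|\nabla^jf_0|\d\theta\le C_0P^j\ \text{ for }j=1,2,3 .
\end{equation}
Then \eqref{eq:main}--\eqref{eq:bc} has a unique global classical solution. It is radial, $f\ge0$, $\rho\le1$, and for each trigonometric polynomial $\varphi$,
\begin{equation}\label{eq:lip}
|\partial_s^j\av\varphi|\le C_\varphi P^j,\qquad j=1,2 .
\end{equation}
If $0\le g\le f$ solves $\partial_tg+P\dv(ug\e)=\Delta g+\partial_\theta^2g$ in a disc for $t\ge t_0$ and is radial, then its moments satisfy \eqref{eq:lip} for $t\ge t_0+P^{-2}$, at distance at least $1/P$ from the boundary of that disc.
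\end{lemma}

\subsection{Technical results used in the paper}
Besides the maximum principle and the H\"older and Schauder estimates for scalar parabolic equations \cite{Lieb}, we use the following case of Aronson's bound.

\begin{lemma}[Gaussian bound, \cite{Aronson}]\label{lem:aronson}
Let $\der Y=b(t,Y)\d t+\sqrt2\d B$ in $\mathbb R^2$, with $b$ measurable and $\tau\|b\|_\infty^2\le1$. Given $Y_0$, the density of $Y_\tau$ at $y$ is at most $C\tau^{-1}\exp(-|y-Y_0|^2/(C\tau))$, with $C$ universal.
\end{lemma}

\section{Main Results}\label{sec:results}

\subsection{Statements of Main Results}
Let $K_n$ and $I_n$ be the modified Bessel functions. For $r>0$ and $k\ge1$ define
\begin{equation}\label{eq:nu}
\nu_k(r):=-\frac{rK_{2k}'(2kr)}{K_{2k}(2kr)},\qquad b_k(r):=\frac1{\nu_k+1}\prod_{j=1}^{k-1}\frac{\nu_j-1}{\nu_j+1},
\end{equation}
and
\begin{equation}\label{eq:H}
\Pi(r):=\frac2\pi\Big(1+2\sum_{k\ge1}\frac{b_k(r)}{4k^2-1}\Big),\qquad p_r(s):=\Pi(r)\frac{K_1(s)}{K_1(r)},\qquad H(r):=\Pi(r)\frac{K_0(r)}{K_1(r)} .
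\end{equation}
We shall see that $p_r$ is the polarisation around a bubble of radius $r$. Note that $H(r)=\int_r^\infty p_r\d s$.

\begin{thm}[The Kelvin law is not monotone]\label{thm:H}
The function $H$ is positive and $C^1$ on $(0,\infty)$, and $H(0^+)=0$. As $r\to\infty$, we have $H(r)\to2/\pi$ and $r^2H'(r)\to-1/\pi$. In particular, there is $r_c$ such that $H'<0$ on $[r_c,\infty)$.
\end{thm}

We consider data with a sharp interface at which almost no particle points into the gas.

\begin{definition}[Bubble datum]\label{def:data}
A function $f_0$ as in Lemma \ref{lem:wp}, with radius $r_0=r(0)$, is a \emph{bubble datum} if:
\begin{enumerate}
\item[(i)] $\rho_0\le e^{-\sqrt P}$ for $s\le r_0-\eta/100$, and $1-\rho_0\le e^{-\sqrt P}$ for $s\ge r_0+\eta/100$;
\item[(ii)] $p(0,\cdot)\ge-e^{-\sqrt P}$, and $f_0\le C_0\big(|s-r_0|+\eta+(\cos\alpha)_+^2\big)$ for $|s-r_0|\le r_0/2$.
\end{enumerate}
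\end{definition}

An example, for $C_0$ large enough, is $f_0=\rho_0(s)\big(\chi(s)F(\alpha)+(1-\chi(s))/2\pi\big)$. Here $\rho_0$ is a step from $0$ to $1-e^{-hP}$ smoothed over a length $\eta/200$, the fixed cut-off $\chi$ equals $1$ on $[0,2r_0]$, and $F$ is any smooth probability density supported in $\{\cos\alpha>0\}$. The angular distribution need not be close to the limiting one.

\begin{thm}[Persistence of the interface]\label{thm:sharp}
There is $L_0=L_0(h,r_-,r_+,C_0)$ such that, if $P\ge L\ge L_0$, the solution issued from any bubble datum satisfies
\begin{equation}\label{eq:sharp}
\rho\le\delta\quad\text{for }s_c\le s\le r(t)-\eta,\qquad 1-\rho\le P^{-40}\quad\text{for }s\ge r(t)+\eta
\end{equation}
for as long as $r(t)$ remains in $[r_-,r_+]$.
\end{thm}

The third theorem is the main one.

\begin{thm}[Reverse Ostwald ripening]\label{thm:main}
Let $0<r_1<r_*<r_2$ and $h=H(r_*)$, and suppose that $H>h$ on $[r_1,r_*)$ and $H<h$ on $(r_*,r_2]$. By Theorem \ref{thm:H}, this is the case whenever $r_1\ge r_c$. For all $\varepsilon>0$ and $C_0\ge1$ there is $L_0$ with the following property. If $P\ge L\ge L_0$ and $f_0$ is a bubble datum with $r(0)\in[r_1,r_2]$, then \eqref{eq:sharp} holds for all $t\ge0$, and
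\[
|r(t)-r_*|+\big\|\rho(t)-\mathbf 1_{\{|x|>r_*\}}\big\|_{L^1(B_L)}+\sup_{r_*+\varepsilon\le s\le L}|p(t,s)-p_{r_*}(s)|\le\varepsilon
\]
for all $t\ge P^2e^{hP}$.
\end{thm}

Thus, in one and the same reservoir, the smaller bubble of radius $r_1$ grows and the larger bubble of radius $r_2$ shrinks. More generally, Proposition \ref{prop:motion} shows that the radius always moves in the direction of the sign of $H(r)-h$. Since $H(0^+)=0$, small bubbles shrink, as they do in a passive fluid.

\begin{rem}[Scope]
The setting of one round bubble in a reservoir is the one in which ripening laws are customarily derived \cite{LS,TNC}. We do not treat non-radial perturbations or the direct interaction of several bubbles. We prove attraction to an arbitrarily small neighbourhood of an explicit profile, and do not claim convergence to an exact steady state. The argument uses that particles still diffuse where $\rho=1$, so the same question for the degenerate diffusion of \cite{AS} remains open.
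\end{rem}

\subsection{Summary of the Strategy}
\begin{itemize}
\item[(i)] Assuming \eqref{eq:sharp}, a particle which enters the gas is carried along a chord and leaves pointing outward. The bubble is therefore an absorbing boundary for inward and tangential particles, and these are scarce near the interface (\S\ref{sub:inward}).
\item[(ii)] The emission into the gas is then spread out in time and in angle, so the gas cannot concentrate (\S\ref{sub:gas}).
\item[(iii)] By (i), the polarisation in the interfacial layer is positive. Two barrier arguments now compress the layer and improve \eqref{eq:sharp} (\S\ref{sec:sharp}).
\item[(iv)] Testing with powers of $\ell$ identifies the polarisation in the liquid. The comparison principle for \eqref{eq:M} then gives the motion of the radius (\S\ref{sec:ripening}). Comparison for a cumulative mass is familiar from radial chemotaxis models \cite{JL}.
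\end{itemize}

\section{Proof of Theorem \ref{thm:H}: the Kelvin Law}\label{sec:H}

\begin{proof}[Proof of Theorem \ref{thm:H}]
\noindent 1. \textit{Bounds on $\nu_k$}: Let $n=2k$ and $w=\sqrt{1+r^2}$. We have $\nu_k>0$, and Bessel's equation and the expansion of $K_n$ at infinity give
\[
r\nu_k'=n(\nu_k^2-w^2),\qquad \nu_k=r+\frac1{2n}+O_k(r^{-1})\quad\text{as }r\to\infty .
\]
If $\nu_k\le w$ at some point, then $\nu_k$ is non-increasing from there on. If $\nu_k\ge w+1/n$ at some point, then $\nu_k'>2>w'$ from there on. Both contradict the expansion. Hence
\begin{equation}\label{eq:nubounds}
w<\nu_k<w+\frac1n,\qquad 0<\nu_k'<\frac{2w+1}r .
\end{equation}
Inserting the expansion in the differential equation also shows that $\nu_k'\to1$ as $r\to\infty$.

\smallskip
\noindent 2. \textit{The series}: We have $0<b_k<1/2$ and
\[
\frac{b_k'}{b_k}=-\frac{\nu_k'}{\nu_k+1}+\sum_{j<k}\frac{2\nu_j'}{\nu_j^2-1}.
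\]
By \eqref{eq:nubounds}, $b_k$ and $b_k'$ decay geometrically in $k$, locally uniformly in $r$. So $\Pi$ is positive, bounded and $C^1$, and $H(0^+)=0$ because $K_0/K_1\to0$ at the origin. For $r\ge2$, \eqref{eq:nubounds} gives
\[
b_k\le r^{-1}e^{-c(k-1)/r},\qquad |b_k'|\le C(r^{-1}+kr^{-2})\,b_k\le Cr^{-2},
\]
uniformly in $k$. For fixed $k$ we have $r^2b_k'\to-1$. Since $\sum_{k\ge1}(4k^2-1)^{-1}=1/2$, dominated convergence yields $\Pi\to2/\pi$ and $r^2\Pi'\to-2/\pi$.

\smallskip
\noindent 3. \textit{Conclusion}: The ratio $g=K_0/K_1$ satisfies $g'=g^2+g/r-1$ and $g=1-\frac1{2r}+\frac3{8r^2}+O(r^{-3})$. Hence $r^2g'\to1/2$, and $r^2H'\to-2/\pi+1/\pi$.
\end{proof}

\section{Trajectories near a Sharp Interface}\label{sec:traj}

In this section and the next, $f$ is issued from a bubble datum, and we assume that
\begin{equation}\label{eq:boot}
r(t)\in[r_-,r_+]\ \text{ and \eqref{eq:sharp} holds, for all }t\in[0,t_*].
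\end{equation}
All times lie in $[0,t_*]$, and no constant depends on $t_*$.

\subsection{The liquid and the particle representation}

\begin{lemma}[Slow motion of the radius]\label{lem:liquid}
For each trigonometric polynomial $\varphi$,
\begin{equation}\label{eq:moments}
\partial_t\av\varphi=\Delta\av\varphi+(1+s^{-2})\av{\varphi''}+O_\varphi(P^{-18})\qquad\text{for }s\ge r(t)+\eta .
\end{equation}
Moreover, $|r'|\le CP^{-18}$ and $m'\le CP^2e^{-hP}$.
\end{lemma}

\begin{proof}
In this region $0\le u\le P^{-40}$ and $|\partial_s^2u|\le CP^2$, so $|\partial_su|\le CP^{-19}$ by interpolation. With \eqref{eq:lip}, this bounds the drift terms and proves \eqref{eq:moments}. As $p(t,L)=0$, we have $m'=L\,\partial_su(t,L)$, which gives the bound on $r'$. Finally, $|p|\le1$ and $|\partial_sp|\le CP$. So if $\Lambda$ is a large multiple of $P$, the function $e^{-hP}(2e^{\Lambda(s-L)}-1)$ is a subsolution of the equation for $u$ on the layer where it is non-negative. It lies below $u$ and agrees with it at $s=L$, so $\partial_su(t,L)\le2\Lambda e^{-hP}$.
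\end{proof}

When working on a time interval of length at most $2P$ which ends at $t$, we freeze the radius and write $r=r(t)$. Throughout such an interval,
\begin{equation}\label{eq:frozen}
u\ge1-\delta\quad\text{for }s_c\le s\le r-2\eta,\qquad u\le P^{-40}\quad\text{for }s\ge r+2\eta .
\end{equation}

Given $u$, equation \eqref{eq:main} is the forward equation of the process
\begin{equation}\label{eq:sde}
\der X=\e(\theta)\d A+\sqrt2\d B,\qquad \der\theta=\sqrt2\d W,\qquad \der A=Pu(t,X)\d t\ge0 .
\end{equation}
In polar form, with independent Brownian motions $B^s$ and $B^\alpha$,
\begin{equation}\label{eq:polar}
\der s=\cos\alpha\d A+\frac{\der t}s+\sqrt2\d B^s,\qquad \der\alpha=-\frac{\sin\alpha}s\d A+\sqrt{2+2s^{-2}}\d B^\alpha .
\end{equation}
A \emph{window} is a time interval $I$ of length at most $\lambda^{-3}$. On a window, we start the process with distribution $f$ restricted to $B_R$, where $R:=r_++2$, and kill it on $\partial B_R$. This defines a measure $\Q$ on trajectories, of total mass at most $\pi R^2$. The \emph{mass} of a set of trajectories is its $\Q$-measure. The next lemma is proved in Appendix \ref{app}.

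\begin{lemma}[Localisation]\label{lem:local}
At each $t\in I$ the marginal of $\Q$ is at most $f(t)$, and the difference has negligible mass in $B_{R-1}$.
\end{lemma}

Both $\xi-A$ and $\ell$ are It\^o processes with bounded coefficients, and the quadratic variation of $\xi-A$ grows at rate at least $2$. We call a trajectory \emph{regular} if, during its lifetime:
\begin{enumerate}
\item[(R1)] over any time span $\tau$, the increments of $\xi-A$, $\ell$, $\sqrt2B$ and $\sqrt2B^s$ are at most $\lambda\sqrt\tau+P^{-5}$ in modulus;
\item[(R2)] every time interval of length $\lambda^2s_c^2$ has a subinterval over which $\xi-A$ increases by at least $5s_c$.
\end{enumerate}
Each property fails with probability at most $P^Ce^{-c\lambda^2}$. For (R1) this follows from the exponential martingale inequality on a grid of mesh $P^{-12}$. For (R2), each block of length $s_c^2$ contains such an increase with conditional probability at least $c$. Irregular trajectories are thus negligible, and we discard them. We often use two consequences of (R1): over a time span $\tau$, the coordinate $\xi$ cannot decrease by more than $\lambda\sqrt\tau+P^{-5}$; and while $s\ge r+2\eta$, the coordinate $s$ cannot change by more than twice this amount.

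\begin{lemma}[Crossing the gas]\label{lem:cross}
Consider a regular trajectory on $[t',t'']$.
\begin{enumerate}
\item[(a)] Let $2\eta\le d\le r/4$, and suppose that $r-2d\le s\le r-d$ on $[t',t'']$. If $s$ goes from $r-2d$ to $r-d$, then $\xi(t'')\ge c\sqrt d$. If it goes from $r-d$ to $r-2d$, then $\xi(t')\le-c\sqrt d$.
\item[(b)] If $s\le r-2\eta$ on $[t',t'']$, then $t''-t'\le C/P$ and
\[
\xi(t'')-\xi(t')=P(t''-t')+O(\lambda^2\delta),\qquad \ell(t'')-\ell(t')=O(\lambda P^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=t''-t'$ and $z=\xi(t'')-\xi(t')$. If $s_c\le s\le r-2\eta$ on $[t',t'']$, then \eqref{eq:frozen} and (R1) give
\begin{equation}\label{eq:z}
z\ge P\tau/2-\lambda\sqrt\tau-P^{-5}\ge P\tau/4-2\lambda^2/P .
\end{equation}

(a) By \eqref{eq:z} and Young's inequality, the increment of $\ell^2$ is at most
\[
C\lambda\sqrt{|z|/P}+C\lambda^2/P\le z^2/2+C\lambda^2P^{-2/3}\le(z^2+rd)/2
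\]
in modulus. Here we used that $\eta\gg\lambda^2P^{-2/3}$. In the first case $s^2=\xi^2+\ell^2$ increases by at least $rd$, while the increment of $\xi^2$ is $2\xi(t'')z-z^2$. Hence $2\xi(t'')z\ge(z^2+rd)/2$. Since $|\xi|\le r$ and $z\ge-2\lambda^2/P$, this forces $z>0$, and then $\xi(t'')\ge\sqrt{rd}/2$. In the second case the same argument gives $-2\xi(t')z\ge(z^2+rd)/2$.

(b) By \eqref{eq:z}, $\xi$ cannot decrease by $s_c$ while the trajectory stays outside the core. So $\xi\ge-2s_c$ at all times after the first visit to the core. By (R2), $\xi$ reaches $3s_c$ within a further time $\lambda^2s_c^2$, and the core is not visited again. Therefore
\[
P(1-\delta)(\tau-\lambda^2s_c^2)\le A(t'')-A(t')\le P\tau .
\]
The assertions follow from (R1), $|z|\le2r$ and $Ps_c^2=\delta$.
\end{proof}

\subsection{Inward particles near the interface}\label{sub:inward}
The next lemma uses no information on $u$ inside the interfacial layer.

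\begin{lemma}[Approaching an absorbing interface]\label{lem:absorb}
Let $d\ge2\eta$, and let $I=[t-\tau,t]$ be a window with $\tau\ge d^2$. Let $E$ be the event
\[
s\ge r-d\ \text{ on }I,\qquad s(t)\le r+d,\qquad \int_I(\cos\alpha)_+\d A\le d .
\]
From any initial state, $\mathbb P(E)\prec d^2/\tau$. If $0<\kappa\le1$ and $\Gamma$ is an arc of length at most $w$, where $w\ge d/\kappa$, then
\[
\mathbb P\big(E,\ \cos\alpha\le-\kappa\text{ on }I,\ \alpha(t)\in\Gamma\big)\prec\frac{d^2}\tau\min\Big(1,\frac w{\sqrt\tau}\Big).
\]
\end{lemma}

\begin{proof}
\noindent 1. \textit{The total drift is small}: Let $T_1$ be the first time at which $s\le r+d$, and let $T_{j+1}$ be the first such time not before $T_j+d^2$. Suppose that $T_j+d^2\le t$ and that the increment of $\sqrt2B^s$ over $[T_j,T_j+d^2]$ is below $-4d$. Then \eqref{eq:polar} shows that $E$ fails. Such an increment has conditional probability $c>0$. So on $E$ there are at most $\lambda^2$ of the times $T_j$, up to negligible probability.

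On each interval $[T_j,T_j+d^2]\cap I$, we deduce from \eqref{eq:polar}, (R1) and the definition of $E$ that $\int(\cos\alpha)_-\d A\le C\lambda d$. Outside these intervals $u\le P^{-40}$. Hence $\int_I|\cos\alpha|\d A\prec d$ on $E$.

\smallskip
\noindent 2. \textit{Comparison with free motion}: Let $(s^0,\alpha^0)$ solve \eqref{eq:polar} with $A=0$, with the same initial state and the same noise. By Step 1 and Gr\"onwall's Lemma, $|s-s^0|\prec d$ on $E$. Thus $s^0\ge r-d'$ on $I$ and $s^0(t)\le r+d'$, where $d'=\lambda^Cd$. If $d'>\sqrt\tau$, we bound the probability of this by $1\prec d^2/\tau$.

Otherwise we use Girsanov's Theorem. The law of $s^0$ has density
\[
\big(s^0(t)/s^0(t-\tau)\big)^{1/2}\exp\int_I\frac{\der t'}{4(s^0)^2}
\]
with respect to that of $\sqrt2$ times a Brownian motion, and this is bounded on paths in $[r/2,2R]$. The Dirichlet heat kernel of a half-line at time $\tau$ is at most $Cy/\tau$ at distance $y$ from the endpoint. So the probability in question is at most $C(d')^2/\tau$.

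On the second event, Step 1 gives $\int_I\der A\prec d/\kappa$. The difference of the stochastic integrals defining $\alpha$ and $\alpha^0$ has integrand $O(d')$, so it is $\prec d$ up to negligible probability. Hence $\alpha^0(t)$ lies in a fixed arc of length $\prec w$. Given the path $s^0$, the variable $\alpha^0(t)$ is Gaussian modulo $2\pi$, with variance at least $2\tau$. This gives the extra factor.
\end{proof}

Define
\[
N(d):=\sup_{t\le t_*}\iint_{\{|s-r(t)|\le d,\ \xi\le\sqrt d\}}f(t)\d x\d\theta .
\]
The bound $\rho\le1$ gives only $N(d)\le Cd$.

\begin{prop}[Inward and tangential particles are scarce]\label{prop:inward}
Let $\eta\le d\le P^{-1/2}$. Then
\begin{equation}\label{eq:N}
N(d)\le P^{0.001}d^2 .
\end{equation}
If $\frac12P^{-0.02}\le\kappa\le1$ and $Y$ is an interval of length $w\ge d$, then for all $t$,
\begin{equation}\label{eq:Nangle}
\iint_{\{|s-r(t)|\le d,\ \xi\le-\kappa,\ \ell\in Y\}}f(t)\d x\d\theta\prec\kappa^{-3}wd^2 .
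\end{equation}
\end{prop}

\begin{proof}
\noindent 1. \textit{A recursive estimate}: Fix $\gamma>0$. We claim that
\begin{equation}\label{eq:rec}
N(d)\prec d\,N(C\lambda\sqrt d)+d^2\qquad\text{for }\eta\le d\le P^{-\gamma}.
\end{equation}
Fix $t$, let $\tau=\min(d,t)$ and $I=[t-\tau,t]$, and consider a regular trajectory with $|s(t)-r|\le d$ and $\xi(t)\le\sqrt d$. Then $\xi\le C\lambda\sqrt d$ on $I$. With $d_1:=\lambda^3d$, it follows that $s\ge r-d_1$ on $I$. Indeed, the trajectory would otherwise cross from $r-d_1$ to $r-d_1/2$, and Lemma \ref{lem:cross}(a) would give $\xi\ge c\lambda^{3/2}\sqrt d$.

Let $\mathcal M$ be the martingale part of $\xi$. It\^o's formula for the convex function $\xi_+^2$ gives
\[
2\int_I\xi_+\d A\le\xi_+(t)^2-2\int_I\xi_+\d\mathcal M+C\tau .
\]
The stochastic integral has quadratic variation at most $C\lambda^2d^2$. So the right-hand side is at most $C\lambda^2d$, up to negligible probability. The trajectory therefore belongs to the event $E$ of Lemma \ref{lem:absorb}, with $d_1$ in place of $d$. Its initial state satisfies
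\[
-d_1\le s-r\le C(d+\lambda\sqrt\tau),\qquad \xi\le C\lambda\sqrt d .
\]
If $\tau=d$, these states have mass at most $N(C\lambda\sqrt d)$, and $\mathbb P(E)\prec d$. If $\tau=t$, they have mass $\prec(d+\sqrt\tau)^2$ by Definition \ref{def:data}(ii), and $\mathbb P(E)\prec\min(1,d^2/\tau)$. This proves \eqref{eq:rec}.

We apply \eqref{eq:rec} eleven times and finish with the trivial bound. The result is $N(d)\prec d^{2-2^{-11}}$, which implies \eqref{eq:N}.

\smallskip
\noindent 2. \textit{Localisation in angle}: Now let $\tau=\min(\kappa^2\lambda^{-4},t)$. A regular trajectory which ends in the set in \eqref{eq:Nangle} has $\xi\le-\kappa/2$ on $I$, and so $s\ge r-4d$ on $I$ by Lemma \ref{lem:cross}(a). Its final angle lies in an arc of length $Cw/\kappa$, and its initial state satisfies $|s-r|\prec d+\sqrt\tau$. If $\tau=\kappa^2\lambda^{-4}$, these states have mass $\prec\sqrt\tau$. Lemma \ref{lem:absorb} then gives the bound $\prec d^2w/(\kappa\tau)$, as required.

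If $\tau=t$, we use in addition that the initial angle lies in an arc of length $\prec(w+\sqrt\tau)/\kappa$, by (R1) for $\ell$. By Definition \ref{def:data}(ii), the initial mass is $\prec(d+\sqrt\tau)^2(w+\sqrt\tau)/\kappa$. This suffices when $\tau\le16d^2$. For larger $\tau$ we multiply by the probability in Lemma \ref{lem:absorb} and obtain $\prec d^2w/\kappa^2$.
\end{proof}

\subsection{The gas}\label{sub:gas}
Fix $t$, and take the window $I=[(t-\lambda^{-3})_+,t]$. A \emph{flight} is a maximal subinterval of $I$ on which $s<r-2\eta$, and at some time of which $s\le r-4\eta$.

\begin{prop}[The gas does not concentrate]\label{prop:gas}
We have $\int_{B_{r-4\eta}}\rho(t)\d x\le P^{-0.99}$. Moreover, let $s_c/2\le\sigma\le r$. The trajectories which, at some time in $[t-\delta/P,t]$, are in flight and satisfy $|s-\sigma|\le\frac12\min(\sigma,\delta^2)$ have mass at most $\sigma P^{-1.01}$.
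\end{prop}

\begin{proof}
\noindent 1. \textit{The rate of emission}: Flights last at most $C/P$, and those in progress at time $0$ have negligible mass. So we need only consider flights which begin on the circle $s=r-2\eta$, at a time $t_1$ and with coordinates $\xi_1,\ell_1$. By Lemma \ref{lem:cross}(a), $\xi_1\le-c\sqrt\eta$.

Cover $I$ by a grid of mesh $\eta^2$. Between $t_1$ and the preceding grid time we have $\xi<0$, so the first term in $\der s$ is non-positive. At that grid time, therefore,
\[
|s-r|\le C\lambda\eta,\qquad \xi\le\xi_1+2\lambda\eta<0,\qquad |\ell-\ell_1|\le2\lambda\eta .
\]
We apply Proposition \ref{prop:inward} at each grid time. The trajectories which begin a flight in a given time interval of length $\tau\ge\eta^2$ then have
\begin{equation}\label{eq:emit}
\text{mass}\prec P^{0.001}\tau .
\end{equation}
If we also require that $\xi_1\le-\kappa$, where $P^{-0.02}\le\kappa\le1$, and that $\ell_1$ lies in a given interval of length $w\ge P^{-1/2}$, they have
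\begin{equation}\label{eq:emit2}
\text{mass}\prec\kappa^{-3}w\tau .
\end{equation}
The first assertion is \eqref{eq:emit} with $\tau=C/P$.

\smallskip
\noindent 2. \textit{Times of flight}: Suppose that a flight meets the given annulus at a time $t'\in[t-\delta/P,t]$, and that $|\ell_1-\bar\ell|\le\delta^2$. By Lemma \ref{lem:cross}(b) and $\xi^2=s^2-\ell^2$,
\[
P(t'-t_1)=\sqrt{(r^2-\bar\ell^2)_+}\pm\sqrt{(\sigma^2-\bar\ell^2)_+}+O(\lambda^2\delta).
\]
Hence $t_1$ lies in one of two intervals, determined by $\bar\ell$, of length $\prec\delta/P=P^{-1.1}$.

Let $\sigma\le r/2$. Then $|\ell_1|\le\sigma+\min(\sigma,\delta^2)+C\lambda P^{-1/2}$, and so $\xi_1\le-c$. We divide this range of $\ell_1$ into intervals with lengths between $P^{-1/2}$ and $\delta^2$, and sum \eqref{eq:emit2}. The total is $\prec(\sigma+P^{-1/2})P^{-1.1}\le C\sigma P^{-1.05}$.

Let $\sigma>r/2$, and take $\kappa=P^{-0.02}$. In the same way, the flights with $\xi_1\le-\kappa$ contribute $\prec\kappa^{-3}P^{-1.1}=P^{-1.04}$. Along the other flights $|\xi|\le2\kappa$, by the bound on $\ell$ in Lemma \ref{lem:cross}(b), so they last at most $C\kappa/P$. By \eqref{eq:emit} they contribute $\prec P^{-1.019}$.
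\end{proof}

\section{Proof of Theorem \ref{thm:sharp}: Persistence of the Interface}\label{sec:sharp}

We continue to assume \eqref{eq:boot}, and we improve both inequalities in \eqref{eq:sharp}.

\subsection{Polarisation in the layer}
The following lemma converts bounds on mass into bounds on density. Put $y:=P^{-0.7}$, which is much smaller than $\eta$ and $s_c$.

\begin{lemma}[From mass to density]\label{lem:smooth}
Let $\delta\le\delta'\le1$, $\tau=(\delta'P)^{-2}$ and $s_c/2\le\sigma\le r+1/2$. Suppose that $\rho\le\delta'$ for $|s-\sigma|\le y$ during $[(t-\tau)_+,t]$. Let $\mathcal C$ be a set of trajectories determined by their past at time $(t-\tau)_+$. Let $D$ be the average, over the annulus $|s-\sigma|\le P^{-7}$, of their spatial density at time $t$. Up to a negligible error,
\[
D\le C\delta'P\,\Q(\mathcal C)/\sigma\qquad\text{if }t\ge\tau,
\]
while for $t<\tau$, $D$ is at most $C$ times the supremum of their initial spatial density.
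\end{lemma}

\begin{proof}
In time $\tau$ a regular trajectory moves by at most $2P^{-0.8}\ll y$. So we may replace $\rho$ by $\min(\rho,\delta')$ in \eqref{eq:sde} during this time. Given the path of $\theta$, the process $X-P\int\e(\theta)\d t$ then has drift at most $\delta'P$, and Lemma \ref{lem:aronson} applies. The Gaussian there gives mass at most $Cz/\sqrt\tau$ to any annulus of width $z$, which proves the first bound. Its total mass is bounded, which proves the second.
\end{proof}

By \eqref{eq:lip}, a moment differs from its average over such an annulus by $O(P^{-6})$.

\begin{prop}[Outward polarisation]\label{prop:pol}
There is $c_0>0$ such that, for $|s-r(t)|\le3\eta$,
\begin{equation}\label{eq:pol}
\av{(\cos\alpha)_-}=o(1),\qquad\text{and}\qquad p\ge c_0\beta\quad\text{wherever }\rho\ge1/20 .
\end{equation}
Moreover, $p\ge-CP^{-18}$ for $s\ge r(t)+\eta$.
\end{prop}

\begin{proof}
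A regular trajectory in this layer with $\xi(t)\le0$ has $|s-r|\le4\eta$ and $\xi\le2\lambda/P$ at time $(t-P^{-2})_+$. If instead $\xi(t)\le\beta$, it has $\xi\le2\beta$ at that time. We apply Lemma \ref{lem:smooth} with $\delta'=1$. By \eqref{eq:N}, the averaged densities of these two populations are at most
\[
CPN(5\eta)\le CP^{-0.299}\qquad\text{and}\qquad CPN(4\beta^2)\le CP^{-0.039}.
\]
For $t<P^{-2}$, the same bounds follow from Definition \ref{def:data}(ii). Consequently
\[
p\ge\frac\beta{2r}\big(\rho-CP^{-0.039}\big)-CP^{-0.299}.
\]
As $\beta=P^{-0.26}$, this gives the second part of \eqref{eq:pol}. The first part follows from the bound on the first population, since $(\cos\alpha)_-$ is a uniform limit of trigonometric polynomials.

For the last assertion, apply the maximum principle to \eqref{eq:moments} with $\varphi=\cos\alpha$. We have $p\ge0$ on $s=r(t)+\eta$, $p=0$ on $s=L$, and $p\ge-e^{-\sqrt P}$ initially.
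\end{proof}

\subsection{Improvement on the liquid side}

\begin{lemma}[Confinement of the vacancies]\label{lem:holes}
We have $u\le P^{-50}$ for $s\ge r(t)+\eta/2$.
\end{lemma}

\begin{proof}
\noindent 1. \textit{The barrier}: Let $\Lambda=c_0P\beta/2$, so that $\Lambda\eta=cP^{0.09}$. Choose a smooth non-increasing function $U>0$ on $\mathbb R$ with $U'\ge-\Lambda U$, equal to $0.9$ on $(-\infty,\eta/4]$ and to a negligible constant on $[\eta/2,\infty)$. Set
\[
V(t,s):=U(s-r(t))+P^{-110}s,\qquad \Psi(t,s):=P^{-110}+\int_s^LV(t,\sigma)\,\sigma\d\sigma .
\]
We claim that $\mathcal T:=m-M$ satisfies $\mathcal T<\Psi$ for $r(t)-\eta\le s\le L$. This holds at $s=L$, and at $t=0$ by Definition \ref{def:data}(i). At $s=r(t)-\eta$, Proposition \ref{prop:gas} and \eqref{eq:sharp} give
\[
\mathcal T=\frac{r^2-(r-\eta)^2}2+\int_0^{r-\eta}\rho\,\sigma\d\sigma\le(1+o(1))\,r\eta,\qquad \Psi\ge\Big(\frac98-o(1)\Big)r\eta .
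\]

\noindent 2. \textit{No interior contact}: At a first point of contact we would have $u=V$, $\partial_su\ge\partial_sV$ and $\partial_t\mathcal T\ge\partial_t\Psi\ge-C|r'|U$. By \eqref{eq:M} and Lemma \ref{lem:liquid},
\begin{equation}\label{eq:contact}
s(\partial_sV+PpV)\le CP^2e^{-hP}+CP^{-18}U .
\end{equation}
If $s\le r+\eta$, then $\rho=1-V\ge1/20$, and \eqref{eq:pol} gives $\partial_sV+PpV\ge P^{-110}+\Lambda U$. If $s>r+\eta$, then $U$ is a negligible constant and $p\ge-CP^{-18}$, so $\partial_sV+PpV\ge P^{-110}/2$. Both contradict \eqref{eq:contact}.

Thus $\mathcal T(t,r+\eta/2)\le CP^{-107}$. Since $|\partial_su|\le CP$, it follows that $u^2\le CP^{-106}$ for $s\ge r+\eta/2$.
\end{proof}

\subsection{Improvement on the gas side}

\begin{lemma}[Dilution of the gas]\label{lem:dilute}
We have $\rho\le\delta/2$ for $3s_c/4\le s\le r(t)-3\eta/4$.
\end{lemma}

\begin{proof}
The main point is the estimate
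\begin{equation}\label{eq:edge}
\int_{\{r-8\eta\le s\le r-\eta/2\}}\rho(t)\d x\le CP^{-1.01}.
\end{equation}
Up to time $P^{-2}$ the mass in $B_{r-\eta/50}$ is negligible, by (R1) and Definition \ref{def:data}(i). So let $t>P^{-2}$.

\smallskip
\noindent 1. \textit{Good and bad trajectories}: Take the window of \S\ref{sub:gas}, and put $t_0=(t-\eta^2)_+$. Call a trajectory \emph{good} if $\xi(t_0)\ge\beta$ and $s(t_0)\ge r-4\eta$, and \emph{bad} otherwise. At any time in $[t_0,t]$, the bad trajectories in the layer $r-9\eta\le s\le r+2\eta$ have mass at most $CP^{-1.01}$. Indeed, those with $s(t_0)<r-4\eta$ are covered by Proposition \ref{prop:gas} with $\sigma=r$, as $\eta^2\le\delta/P$. The others satisfy $|s-r|\le C\lambda\eta$ and $\xi<\beta$ at time $t_0$, so their mass is at most $N(\beta^2)\le P^{-1.039}$.

Let $\rho_g$ and $p_g$ be the density and polarisation of the good trajectories, and let $G=\int_0^s\rho_g\,\sigma\d\sigma$. Regular good trajectories keep $\xi\ge\beta/2$ on $[t_0,t]$. By Lemma \ref{lem:cross}(a) they cannot reach $s=r-8\eta$, so $G$ is negligible there. On the rectangle $[t_0+P^{-2},t]\times[r-8\eta,r+\eta]$, Lemmas \ref{lem:smooth} and \ref{lem:wp} give
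\begin{equation}\label{eq:good}
\rho-\rho_g\le CP^{-0.01},\qquad p_g\ge c\beta\rho_g-P^{-5}.
\end{equation}
Moreover, $\partial_tG=\partial_s^2G-s^{-1}\partial_sG-Psup_g$.

\smallskip
\noindent 2. \textit{A moving barrier}: Let $\Lambda=c_1P\beta$ with $c_1$ small, and define on the rectangle
\[
\overline G(t',s):=P^{-2}(1+t'-t_0)+\frac{0.9\,r}\Lambda\log\big(1+e^{\Lambda(s-\bar s(t'))}\big).
\]
If $t_0=0$, we take $\bar s=r-\eta/4$. If $t_0>0$, we let $\bar s$ start at $r-10\eta$ and increase smoothly to $r-\eta/4$, with speed at most $\Lambda$. There is enough time for this, because $\Lambda\eta\gg1$.

Since $\rho_g\le1$, we have $G\le(1+o(1))\,r(s-r+8\eta)$ up to a negligible term. If $t_0=0$, then at time $P^{-2}$ this holds with $(s-r+\eta/50)_+$ in place of $s-r+8\eta$. In both cases $G<\overline G$ at the initial time of the rectangle. The same is true on $s=r-8\eta$. On $s=r+\eta$ we have $G\le s^2/2-M\le(1+o(1))r\eta$, whereas $\overline G\ge\frac98r\eta$.

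At a first interior contact we would have $\rho_g=\partial_s\overline G/s\le0.91$. Then $u\ge0.08$ by \eqref{eq:good}, and
\[
P^{-2}-\Lambda\partial_s\overline G\le\partial_{t'}\overline G\le\partial_{t'}G\le\Lambda\partial_s\overline G-cP\beta\,\partial_s\overline G+CP^{-4}.
\]
This is impossible for small $c_1$. Hence $G(t,r-\eta/2)\le3P^{-2}$. Adding the bad trajectories proves \eqref{eq:edge}.

\smallskip
\noindent 3. \textit{Iteration}: By \eqref{eq:edge} and Proposition \ref{prop:gas}, at every time,
\[
\int_{\{|s-\sigma|\le y\}}\rho\d x\le C\sigma P^{-1.01}\qquad\text{for }s_c/2\le\sigma\le r(t)-\eta/2-y .
\]
Let $\delta_j=P^{-j/200}$. Suppose that, at all times, $\rho\le\delta_j$ for $s_c/2+2jy\le s\le r(t)-\eta/2-2jy$. This is true for $j=0$. If $j\le20$, then $\delta_j\ge\delta$, and we may apply Lemma \ref{lem:smooth} with $\delta'=\delta_j$ to the trajectories with $|s-\sigma|\le y$ at time $(t-\tau)_+$. We get $\rho\le C\delta_jP^{-0.01}\le\delta_{j+1}$ on the next annulus. The case $j=21$ implies the lemma.
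\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The inequalities \eqref{eq:sharp} hold for small times, and they are closed conditions. If they hold on $[0,t_*]$, then Lemmas \ref{lem:holes} and \ref{lem:dilute} give strict inequalities on larger regions at time $t_*$. By continuity, they extend beyond $t_*$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Reverse Ripening}\label{sec:ripening}

In this section we consider times up to which $r$ has stayed in $[r_-,r_+]$. By Theorem \ref{thm:sharp}, all the preceding estimates are available.

\subsection{The polarisation in the liquid}

\begin{prop}[Limiting profile]\label{prop:profile}
Let $t\ge2P$ and $r=r(t)$. Then
\begin{equation}\label{eq:tail}
-P^{-17}\le p(t,s)\le CK_1(s)+P^{-17}\qquad\text{for }s\ge r+2\eta .
\end{equation}
For each fixed $\varepsilon>0$, we have $\sup_{r+\varepsilon\le s\le L}|p(t,s)-p_r(s)|=o(1)$.
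\end{prop}

\begin{proof}
Put $\tilde r=r+2\eta$. The lower bound in \eqref{eq:tail} is in Proposition \ref{prop:pol}. The upper bound follows from \eqref{eq:moments}, $|p|\le1$ and the maximum principle on $[t-P,t]\times[\tilde r,L]$, since $\Delta K_1=(1+s^{-2})K_1$.

\smallskip
\noindent 1. \textit{Interface conditions}: We test \eqref{eq:main} with $\ell^{2i}$ on $B_{\tilde r}$, for $i\ge0$. Because $\e\cdot\nabla\ell=0$, the drift contributes only a boundary term:
\begin{align*}
\frac{\der}{\der t}\iint_{\{s<\tilde r\}}f\ell^{2i}={}&\iint_{\{s<\tilde r\}}f\,(\Delta+\partial_\theta^2)\ell^{2i}\\
&+2\pi\tilde r^{2i+1}\Big(\partial_s\av{\sin^{2i}\alpha}-\frac{2i}{\tilde r}\av{\sin^{2i}\alpha}-Pu\av{\cos\alpha\sin^{2i}\alpha}\Big)\Big|_{s=\tilde r}.
\end{align*}
By the definition of $r$ and \eqref{eq:sharp}, the mass in $B_{\tilde r}$ is $O(\eta)$. Let a bar denote the average over the preceding time interval of length $\sqrt\eta$. After averaging, the left-hand side and the first term on the right are $O(\sqrt\eta)$. By linearity, every even polynomial $\varphi$ in $\sin\alpha$ satisfies
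\begin{equation}\label{eq:robin}
\tilde r\,\partial_s\overline{\av\varphi}=\overline{\av{\varphi'\tan\alpha}}+O_\varphi(\sqrt\eta)\qquad\text{at }s=\tilde r,\text{ during }[t-P,t],
\end{equation}
where the prime is the derivative in $\alpha$.

Let $c_k=\overline{\av{\cos2k\alpha}}$. Put $j_k=-\frac{\tilde r}{2k}\partial_sc_k$ for $k\ge1$, and $j_0=0$. Let $\varphi$ be the primitive with zero mean of
\[
\varphi'=2\cos\alpha\,\sin(2k+1)\alpha=\sin2k\alpha+\sin(2k+2)\alpha .
\]
Then $\varphi'\tan\alpha=\cos2k\alpha-\cos(2k+2)\alpha$, and \eqref{eq:robin} becomes the triangular system
\begin{equation}\label{eq:tri}
c_{k+1}+j_{k+1}=c_k-j_k+o(1)\qquad\text{at }s=\tilde r,\quad k\ge0 .
\end{equation}

\noindent 2. \textit{The even modes}: Let $a_0=1$, $\nu_0=0$, and $a_k=(-1)^{k+1}b_k(r)$ for $k\ge1$. By \eqref{eq:nu},
\[
(1+\nu_{k+1})a_{k+1}=(1-\nu_k)a_k .
\]
We claim that, for each fixed $k$,
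\begin{equation}\label{eq:modes}
c_k=a_k+o(1),\qquad j_k=\nu_ka_k+o(1)\qquad\text{at }s=\tilde r,\text{ during }[t_k,t],\quad t_k:=t-2^{-k}P .
\end{equation}
This is clear for $k=0$. Assume it for $k$, let $n=2k+2$, and put $v=c_{k+1}-a_{k+1}K_n(ns)/K_n(nr)$. On $[t_k,t]\times[\tilde r,L]$ we have $|v|\le2$. By \eqref{eq:moments} and \eqref{eq:tri},
\[
\partial_tv-\Delta v+n^2(1+s^{-2})v=o(1),\qquad v-\frac{\tilde r}n\partial_sv=o(1)\quad\text{at }s=\tilde r .
\]
The maximum principle for this Robin problem gives
\[
|v(t',s)|\le o(1)+2I_0(s)/I_0(L)+2e^{-(t'-t_k)} .
\]
So $v=o(1)$ at $s=\tilde r$ during $[t_{k+1},t]$, and the boundary condition gives $\partial_sv=o(1)$ there. This is \eqref{eq:modes} for $k+1$.

\smallskip
\noindent 3. \textit{The first mode}: By \eqref{eq:pol}, $p=\av{|\cos\alpha|}+o(1)$ at $s=\tilde r$. Also $|c_k|\le1$, and
\[
|\cos\alpha|=\frac2\pi+\frac4\pi\sum_{k\ge1}\frac{(-1)^{k+1}}{4k^2-1}\cos2k\alpha .
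\]
Hence, for each fixed $k\ge1$, we have $|\overline p-\Pi(r)|\le C/k+o(1)$ at $s=\tilde r$ during $[t_k,t]$. The function $p_r$ is a steady solution of \eqref{eq:moments} with $\varphi=\cos\alpha$ and no error term, and $p_r(L)=o(1)$. The maximum principle gives $|\overline p(t,\cdot)-p_r|\le C/k+o(1)$ on $[\tilde r,L]$, and $k$ is arbitrary.

Finally, the interior H\"older estimate for \eqref{eq:moments} shows that $p-\overline p=o(1)$ at time $t$ on compact subsets of $\{s>r\}$. Large values of $s$ are covered by \eqref{eq:tail}.
\end{proof}

\subsection{Motion of the radius}

\begin{prop}[Direction of motion]\label{prop:motion}
Let $\bar r\in(r_-,r_+)$ with $H(\bar r)\ne h$, and put $J:=P^{-1}e^{-hP}$. There are $\zeta>0$ and $L_0$ such that the following holds for $P\ge L\ge L_0$. If $t_1\ge2P$ and $|r(t)-\bar r|\le\zeta$ on $[t_1,t_2]$, then
\[
\sgn\big(H(\bar r)-h\big)\,\big(m(t_2)-m(t_1)\big)\ge J(t_2-t_1)-P^{-1}.
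\]
\end{prop}

\begin{proof}
Let $2\gamma=|H(\bar r)-h|$. We may assume that $J(t_2-t_1)\le\bar r^2/8$: for small $\zeta$, the conclusion at a time where equality holds would contradict $|r-\bar r|\le\zeta$.

We use the comparison principle for the equation for $M$ in \eqref{eq:M}, with $p$ as a given coefficient, on $[t_1,t_2]\times[s_1,L]$. At $s=L$ we have the Neumann condition $\partial_sM=Le^{-hP}$. For a continuous function $q(s)$, set
\[
\Phi(s):=P\int_{s_1}^sq\d\sigma,\qquad v_\pm(s):=e^{-\Phi(s)}\Big(e^{\Phi(L)-hP}\pm J\int_s^Le^{\Phi(\sigma)}\frac{\der\sigma}\sigma\Big).
\]
Then $v_\pm(L)=e^{-hP}$ and $s(v_\pm'+Pqv_\pm)=\mp J$. If $q\ge-P^{-17}$, then $\Phi\le\Phi(L)+1$, and since $L\le P$,
\begin{equation}\label{eq:v}
\tfrac12e^{\Phi(L)-\Phi(s)-hP}\le v_\pm(s)\le2e^{\Phi(L)-\Phi(s)-hP}.
\end{equation}

\noindent 1. \textit{The case $H(\bar r)<h$}: Take $s_1=\bar r/2$. During $[t_1,t_2]$ we have $p\le\delta$ on $[s_1,\bar r-2\zeta]$, and $p\le1$ everywhere. For $s\ge\bar r+2\zeta$ we use Proposition \ref{prop:profile}: the approximation by $p_r$ on a long bounded interval, and \eqref{eq:tail} beyond it. Recall that $\int_{\bar r}^\infty p_{\bar r}=H(\bar r)$ and that $p_r$ depends continuously on $r$. Taking $\zeta$ small and then $L_0$ large, we find $q\ge0$ with $p\le q$ during $[t_1,t_2]$ and $\int_{s_1}^Lq\le h-\gamma$. The function
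\[
\overline M(t,s):=m(t_1)-J(t-t_1)+\int_{s_1}^sv_+\,\sigma\d\sigma
\]
satisfies the Neumann condition, and it is a supersolution because
\[
\partial_t\overline M-s(v_+'+Ppv_+)=sP(q-p)v_+\ge0 .
\]
We have $M\le\overline M$ at $t=t_1$, and $M\le\bar r^2/8\le\overline M$ at $s=s_1$. Hence $m(t_2)\le\overline M(t_2,L)$. By \eqref{eq:v}, the integral in $\overline M$ is at most $L^2e^{-\gamma P}\le P^{-1}$.

\smallskip
\noindent 2. \textit{The case $H(\bar r)>h$}: Take $s_1=\bar r+2\zeta$. Proposition \ref{prop:profile} now provides $q$ with $-P^{-17}\le q\le p$ during $[t_1,t_2]$ and $\int_{s_1}^Lq\ge h+\gamma$. The function
\[
\underline M(t,s):=m(t_1)-P^{-1}+J(t-t_1)-\int_s^Lv_-\,\sigma\d\sigma
\]
is a subsolution and satisfies the Neumann condition. At $t=t_1$ it lies below $M$, by \eqref{eq:sharp}. By \eqref{eq:v} and $q\le1$, we have $\int_{s_1}^Lv_-\sigma\d\sigma\ge cP^{-1}e^{\gamma P}$, so $\underline M<0\le M$ at $s=s_1$. Hence $m(t_2)\ge\underline M(t_2,L)$, which is the assertion.
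\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r_-=r_1/2$ and $r_+=2r_2$. For small $\varepsilon'>0$, we have $H>h$ on $\mathcal I_+:=[r_1-\varepsilon',r_*-\varepsilon']$ and $H<h$ on $\mathcal I_-:=[r_*+\varepsilon',r_2+\varepsilon']$. By compactness, Proposition \ref{prop:motion} holds for all $\bar r\in\mathcal I_+\cup\mathcal I_-$ with the same $L_0$ and the same $\zeta\in(0,\varepsilon')$. By Theorem \ref{thm:sharp} and Lemma \ref{lem:liquid}, $r$ changes by at most $CP^{-17}$ up to time $2P$.

Suppose that $r(t_1)=\bar r\in\mathcal I_\pm$ for some $t_1\ge2P$. By Proposition \ref{prop:motion}, $r$ leaves $(\bar r-\zeta,\bar r+\zeta)$ within a time $C/J$, and it does so through the endpoint $\bar r\pm\zeta$. After a bounded number of such steps, and hence before time $P^2e^{hP}$, the radius has entered $[r_*-\varepsilon',r_*+\varepsilon']$.

By the same proposition, it can never travel from $r_*-\varepsilon'$ down to $r_*-\varepsilon'-\zeta$, nor from $r_*+\varepsilon'$ up to $r_*+\varepsilon'+\zeta$. So $|r(t)-r_*|\le2\varepsilon'$ from then on. In particular $r$ never reaches $r_-$ or $r_+$, and \eqref{eq:sharp} holds for all time.

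Finally, \eqref{eq:sharp} gives $\|\rho(t)-\mathbf 1_{\{|x|>r(t)\}}\|_{L^1(B_L)}=o(1)$, and Proposition \ref{prop:profile} controls $p$. The theorem follows on taking $\varepsilon'$ small compared with $\varepsilon$, and then $L_0$ large.
\end{proof}

\appendix
\section{Proofs of Technical Lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:wp}]
The problem is semilinear, and near the boundary the datum is a constant solution. A contraction argument in H\"older spaces therefore gives a unique local classical solution, which is radial by uniqueness. The function $f$ solves a linear equation with $u$ as a coefficient, and $u$ solves the linear equation in \eqref{eq:M}. Both are non-negative by the maximum principle. Thus $f$ solves a divergence form equation with drift bounded by $P$. It is bounded and H\"older continuous on bounded time intervals, and the Schauder estimates continue it for all time.

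The modes $g_n=\int fe^{\mathrm in\theta}\d\theta$ satisfy $|g_n|\le1$. In the variables $(P^2t,Px)$, the function $g_n$ solves a heat equation with damping $n^2P^{-2}$. Its source is the divergence of $(1-g_0)$ times a fixed linear combination of $g_{n-1}$ and $g_{n+1}$. The H\"older estimate, followed by two applications of the Schauder estimates, bounds two space derivatives of $g_n$ in these variables. By \eqref{eq:smoothdata}, the bound is uniform up to the parabolic boundary. On the positive $x_1$-axis $\alpha=\theta$, and \eqref{eq:lip} follows. The interior versions of the same estimates give the statement about $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
The difference $g$ between $f$ and the marginal of $\Q$ solves the linear forward equation of \eqref{eq:sde} in $B_R$, with zero initial data, and $0\le g\le f$. Let $\psi=\chi(s)\exp(-\lambda^{3/2}\omega(s))$. Here $\chi$ is a fixed cut-off supported in $B_R$, and the fixed smooth function $\omega\ge0$ vanishes on $B_{R-1}$ and is at least $1$ where $\chi\ne1$. On the support of $\nabla\psi$ the drift is at most $P^{-39}$. Hence
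\[
\frac{\der}{\der t}\iint g\psi\le C\lambda^3\iint g\psi+C\lambda^3e^{-\lambda^{3/2}} .
\]
Since $|I|\le\lambda^{-3}$, Gr\"onwall's Lemma gives $\iint g\psi\le Ce^{-\lambda^{3/2}}$, which is negligible.
\end{proof}

\end{document}
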